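# BMO, Schauder and $L^p$ estimates for nondivergence Hörmander operators with drift and coefficients measurable in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramanti and Fanciullo proved an a priori BMO estimate for $\sum a_{ij}X_iX_j$ on Carnot groups, for coefficients with vanishing logarithmic mean oscillation. We prove BMO regularity for arbitrary Hörmander vector fields with drift. The logarithmic mean oscillation need only be small, and smallness cannot be omitted. For evolution operators, no regularity in time is required of the coefficients or the data. The proof also gives interior Schauder and $L^p$ estimates in this generality.

## 1. Introduction

### Setting

Let $Z,X_1,\dots,X_q$ be smooth real vector fields on an open set $O\subset\mathbb R^N$ that satisfy Hörmander's bracket condition. The drift $Z$ may be zero. Fix open sets $\Omega'\Subset\Omega\Subset O$ and consider
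$$L=Z-\sum_{i,j=1}^q a_{ij}X_iX_j .$$
The matrix $A=(a_{ij})$ is measurable on $\Omega$ and *elliptic*, meaning symmetric with $\lambda I\le A\le\lambda^{-1}I$. Write $Xu=(X_iu)$ and $X^2u=(X_iX_ju)$. The space $W^{2,p}$ consists of the functions with $u,Xu,X^2u,Zu\in L^p$.

The system is *parabolic* if the coordinates are $(t,x)\in\mathbb R\times\mathbb R^n$, with $Zt=1$ and $X_it=0$. The fields may depend on $t$, and brackets with $Z$ may be needed to span.

A *path of size $r$* is an absolutely continuous $\gamma:[0,1]\to O$ with $\gamma'=c_0Z+\sum c_iX_i$, where $|c_0|\le r^2$ and $|c_i|\le r$. The control distance $d$ is the infimum of the sizes of connecting paths. Its open balls are $B(z,r)$.

Let $\operatorname{avg}_B$ denote the mean over $B$. Define the mean oscillation and, for parabolic systems, the spatial mean oscillation:
$$\operatorname{osc}(h;B)=\inf_{c}\operatorname{avg}_B|h-c|,\qquad \operatorname{osc}'(h;B)=\inf_{c(\cdot)}\operatorname{avg}_B|h-c(t)|.$$
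The second infimum is over all measurable functions of $t$.

Fix $0\le\alpha<1$. A *modulus* is a nondecreasing $\varphi:(0,1]\to(0,1]$ with $\varphi(1)=1$ and $\varphi(r)r^{-\alpha}$ nonincreasing. In particular $\varphi(r)\ge r^\alpha\ge r$. Put
$$[h]_{\varphi,\Omega}=\sup_{B(z,r)\subset\Omega,\ r\le1}\frac{\operatorname{osc}(h;B(z,r))}{\varphi(r)},\qquad \omega(r)=\sup_{B(z,\rho)\subset\Omega,\ \rho\le r}\operatorname{osc}(A;B(z,\rho)).$$
Define $[h]'_{\varphi,\Omega}$ and $\omega'$ in the same way with $\operatorname{osc}'$. The choice $\varphi\equiv1$ gives BMO, and $\varphi=r^\alpha$ gives Campanato's description of $C^\alpha$.

Our hypothesis, imposed on $\omega$ or on $\omega'$, is that for some $R_0\in(0,1]$
$$\omega(r)\int_r^{R_0}\varphi(\rho)\,\frac{d\rho}{\rho}\le\varepsilon_0\,\varphi(r)\qquad(0<r<R_0).\tag{H}$$
For $\varphi\equiv1$ it holds if $\limsup_{r\to0}\omega(r)\log(1/r)<\varepsilon_0$. If $\int_0^1\varphi\,d\rho/\rho<\infty$, it holds whenever $\omega\le C\varphi$, with no smallness.

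### Previous results

Bramanti and Fanciullo [BF] proved
$$\|Xu\|_{BMO\cap L^p(\Omega')}+\|X^2u\|_{BMO\cap L^p(\Omega')}\le C\big(\|Lu\|_{BMO\cap L^p(\Omega)}+\|u\|_{BMO\cap L^p(\Omega)}\big).$$
They assume that the $X_i$ generate a Carnot group, that $Z=0$, that $\omega(r)\log(1/r)\to0$, and that $u,Xu,X^2u$ already belong to BMO.

For general Hörmander fields, BMO-type estimates were known without drift and for continuous coefficients [BB]. With drift, Bramanti and Zhu [BZ] proved $L^p$ and Schauder estimates for coefficients that are VMO, respectively Hölder, in all variables. Global estimates for homogeneous fields are in [BiB1, Fa].

In the Euclidean elliptic case, smallness conditions of logarithmic type appear in Caffarelli–Huang [CH] and, for divergence form systems, in Nguyen [Ng]. Escauriaza and Montaner [EM] showed that smallness is needed.

For coefficients measurable in time, Krylov [K1] and Bramanti [Br] proved smoothness in space. Bramanti proposed there the study of $\sum a_{ij}(t,x)X_iX_j-\partial_t$ with coefficients moderately regular in $x$ and only bounded in $t$. Sharp estimates of this kind are known for Kolmogorov–Fokker–Planck operators, where the $X_i$ are coordinate derivatives [DY, BiB2, BiB3, BBS]. See also [JWY] for Schauder estimates for equations with time-rough coefficients on Carnot tori.

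### New results

Let $1<p<\infty$, $u\in W^{2,p}(\Omega)$ and $f=Lu$. Below, $\varepsilon_0\in(0,1]$ depends only on the fields, $\Omega,\Omega',\lambda$ and $\alpha$. The constants $C$ depend also on $p$ and $R_0$. In Theorem 1(a), $R_0$ is replaced by the rate at which $\omega'$ tends to zero.

**Theorem 1.** *Let the system be parabolic.*

*(a) If $\omega'(r)\to0$ as $r\to0$, then*
$$\|u\|_{W^{2,p}(\Omega')}\le C\big(\|f\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).$$

*(b) There is $\varepsilon_0$ such that, if $\omega'$ satisfies (H) for a modulus $\varphi$, then*
$$[X^2u]_{\varphi,\Omega'}+[Zu]'_{\varphi,\Omega'}\le C\big([f]'_{\varphi,\Omega}+\|f\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).$$

Only spatial oscillations of $A$ and $f$ are assumed to be controlled, but the conclusion controls the full space-time oscillation of $X^2u$. To my knowledge, the $L^p$, Schauder and BMO cases are all new for general Hörmander systems.

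**Theorem 2.** *For an arbitrary Hörmander system there is $\varepsilon_0$ such that, if $\omega$ satisfies (H) for a modulus $\varphi$, then*
$$\begin{aligned}\|u\|_{L^\infty(\Omega')}+\|Xu\|_{L^\infty(\Omega')}&+\|u\|_{W^{2,p}(\Omega')}+[X^2u]_{\varphi,\Omega'}+[Zu]_{\varphi,\Omega'}\\&\le C\big([f]_{\varphi,\Omega}+\|f\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).\end{aligned}$$

The case $\varphi\equiv1$ contains the main theorem of [BF] and improves it in four ways:

- No group structure is needed, and a drift is allowed.
- The logarithmic mean oscillation need only be small.
- Membership of $X^2u$ in BMO is a conclusion rather than a hypothesis.
- Only the $L^p$ norm of $u$ appears on the right.

The rate $1/\log(1/r)$ is optimal up to the value of the constant.

**Proposition 3.** *On every Carnot group with $q\ge2$ generators and $Z=0$, there exist near the origin a continuous elliptic $A$ with $\omega(r)=O(1/\log(1/r))$ and a solution $u\in\bigcap_{p<\infty}W^{2,p}$ of $Lu=0$ such that $X_1X_2u$ is not in BMO in any neighbourhood of the origin.*

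### Method

We freeze $A$ to a function of $t$ and bound the fundamental solution of the frozen operator. This uses Kohn's subelliptic argument [Ko], which Krylov [K1] applied to time-measurable coefficients, and the scaling method of [NSW, St]. A dyadic decomposition in time then gives Calderón–Zygmund operators that annihilate all functions of $t$.

The perturbation step follows the sharp function approach of Krylov [K2]. As in Dong–Kim [DK], we combine weak $(1,1)$ bounds with oscillations of exponent less than one. An absorption argument for a weighted sharp function removes the a priori assumption. Theorem 2 follows from Theorem 1 by adding two variables.

## 2. Geometry

Sections 2–6 concern a parabolic system. All functions are real.

We first make the system global. Write $Z=\partial_t+Y$. Choose $\chi_0,\chi\in C_c^\infty(O)$ with $\chi_0=1$ near $\overline\Omega$ and $\chi=1$ near $\operatorname{supp}\chi_0$. Replace $Y,X_i$ by $\chi Y,\chi X_i$, and add the fields $(1-\chi_0)\partial_{x_j}$ to the list of $X_i$. Take $\ell$ with $\operatorname{supp}\chi\subset(2-\ell/2,\ell/2-2)^{1+n}$, and extend the fields $\ell$-periodically in all variables. This gives a parabolic Hörmander system on
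$$M=\mathbb R\times(\mathbb R/\ell\mathbb Z)^n .$$
Replace $A$ by $A\oplus I$ in $\Omega$ and by $I$ elsewhere. Neither $L$ in $\Omega$ nor the small balls centred in $\overline\Omega$ have changed.

By Chow's theorem, $d$ is finite and continuous on $M$. Flowing along $Z$ and using periodicity gives
$$|t(z)-t(w)|^{1/2}\le d(z,w)\le|t(z)-t(w)|^{1/2}+C.\tag{2.1}$$

We use the Nagel–Stein–Wainger theorem [NSW] in the following form [St, §§3.3, 3.5].

*For any Hörmander system, for $z$ in a compact set and $r\le r_0$, one has $|B(z,2r)|\le C|B(z,r)|$. There is a diffeomorphism $\Phi$ of the Euclidean unit ball onto an open subset of $B(z,r)$, with $\Phi(0)=z$ and $|\det d\Phi|\approx|B(z,r)|$, under which $r^2Z$ and $rX_i$ pull back to a uniformly Hörmander system.*

Here *uniformly Hörmander* means that the fields are bounded in every $C^m$, and that at each point some $N$ of their brackets of bounded length have determinant at least $c$ in absolute value. All bounds are independent of $z$ and $r$.

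**Lemma 4.** *Let $z=(t_0,x_0)\in M$ and $B=B(z,r)$. The following hold with uniform constants.*

*(i) For $r\le r_0$ there is a chart $\Psi$ with the properties of $\Phi$, defined on a fixed cube $Q=(-\kappa,\kappa)^{1+n}$, such that $t\circ\Psi(s,y)=t_0+r^2s$ and $B(z,cr)\subset\Psi(Q)\subset B$.*

*(ii) Doubling holds for all $r>0$. There is $\nu>1$ with $|B|\ge cr^{\nu-1}$ for $r\le1$.*

*(iii) The time slices of $B$ satisfy $|B_t|\le C|B|/r^2$. There is $K\ge1$ such that $|B_t|\ge c|B|/r^2$ whenever $|t-t_0|<(r/K)^2$.*

*Proof.* (i) By periodicity the cited theorem is uniform on $M$. Let $\tau=(t\circ\Phi-t_0)/r^2$. The pulled-back drift maps $\tau$ to $1$, and all other fields and brackets annihilate $\tau$. Thus $|d\tau|\ge c$, and by Cramer's rule $d\tau$ is bounded in every $C^m$.

The inverse function theorem lets us replace one coordinate by $\tau$ on a cube of uniform size. The pulled-back fields are bounded, so paths of size $cr$ starting at $z$ stay in $\Psi(Q)$.

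(ii) For $r$ bounded below, (2.1) and periodicity give $|B|\approx r^2$. So doubling holds at all scales, and iterating it gives the lower bound.

(iii) The nonempty slices of $\Psi(Q)$ have measure comparable to $|B|/r^2$. This proves both bounds for small $r$. For other $r$ the upper bound follows from $|B|\approx r^2$. For large $r$, the ball contains whole slices over $|t-t_0|<r^2/4$ by (2.1). Increasing $K$ covers the intermediate radii. ∎

If $h$ is smooth and periodic on $M$, then $h\circ\Psi$ is uniformly bounded in every $C^m(Q)$. Indeed, all its iterated derivatives along the pulled-back fields are bounded.

## 3. An interior estimate

Let $b(t)$ be a smooth elliptic matrix and put
$$P=P_b=Z-\sum b_{ij}(t)X_iX_j .$$
No constant in Sections 3 and 4 depends on derivatives of $b$. Let $X^I$ denote a product of $|I|$ of the fields $X_i$. The letters $D,D'$ denote operators $X^I$ or $ZX^I$, with weights $|I|$ and $|I|+2$ respectively.

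**Lemma 5.** *Fix $R_*<\infty$. If $r\le R_*$ and $u$ is a smooth solution of $Pu=0$ or $P^*u=0$ in $B=B(z,r)$, then*
$$|Du(z)|\le C_D\,r^{-|D|}(\operatorname{avg}_Bu^2)^{1/2}.$$

*Proof.* By doubling we may assume $r\le r_0$. Pull back by $\Psi$, keeping the names $Z,X_i$ for the rescaled fields. The equation becomes $\hat Pu=0$ in $Q$, where
$$\hat P=\pm Z-\sum b_{ij}(s)X_iX_j+\sum c_iX_i+c_0,$$
and all $y$-derivatives of the $c_i$ are uniformly bounded. Extend $Z-\partial_s$, $X_i$ and $c_i$ to $\mathbb R^{1+n}$ using a cutoff equal to $1$ on $\frac34Q$.

Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^{1+n})$, and set
$$\Lambda=(1-\Delta_y)^{1/2},\quad\|v\|_\sigma=\|\Lambda^\sigma v\|,\quad E(v)=\|v\|+\|Xv\|,\quad N(v)=\|v\|+\|\hat Pv\|.$$
Here $v$ is a Schwartz function with compact support in $s$. Integration by parts gives
$$E(v)^2\le C\big(|\langle\hat Pv,v\rangle|+\|v\|^2\big)\le CN(v)^2.\tag{3.1}$$

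An *operator of order $\sigma$* will mean a family, indexed by $s$, of real pseudodifferential operators in $y$ with symbols uniformly bounded in $S^\sigma_{1,0}$. Call it *regular* if its $s$-derivatives also have order $\sigma$. Such operators commute with $b(s)$. Hence, for regular $S$ of order $\sigma$,
$$[\hat P,S]=\sum S_iX_i+S_0=\sum X_iS_i+S_0',\tag{3.2}$$
where $S_i,S_0,S_0'$ have order $\sigma$.

*Step 1: a subelliptic estimate.* We claim that every iterated bracket $W$ other than $Z$ satisfies
$$\|Wv\|_{\epsilon-1}\le CN(v)$$
for some $\epsilon\in(0,1]$ depending only on its length. For $W=X_i$ this is (3.1).

Assume the claim for $W$. Let $W'=[V,W]$ with $V\in\{Z,X_i\}$, and put $\delta=\epsilon/4$ and $T=\Lambda^{2\delta-2}W'$. Both $W$ and $W'$ differentiate only in $y$, so $T$ is regular of order $2\delta-1$. Integrating by parts,
$$\|W'v\|_{\delta-1}^2=\langle(VW-WV)v,Tv\rangle=\langle Vv,Sv\rangle+\langle T_0Wv,v\rangle,$$
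where
$$S=-T^*W-W^*T=(T-T^*)W+T_1$$
and $T_0,T_1$ have order $2\delta-1$. The operator $S$ is regular of order $2\delta$. The induction hypothesis gives
$$\|Sv\|_{2\delta}+\|T_0Wv\|\le CN(v).$$
This proves the claim for $W'$ when $V=X_i$.

When $V=Z$, express $Zv$ through $\hat Pv$ and integrate by parts once. This gives $|\langle Zv,Sv\rangle|\le CN(v)E(Sv)$. By (3.1) and the first form of (3.2),
$$E(Sv)^2\le C\|\hat PSv\|_{-2\delta}\|Sv\|_{2\delta}+C\|Sv\|^2\le CN(v)^2.$$
The claim follows.

The brackets other than $Z$ span the $y$-directions uniformly on $\frac34Q$. Fix $\eta\in C_c^\infty(\frac34Q)$ equal to $1$ on $\frac12Q$. Then, for a uniform $\epsilon\in(0,1]$,
$$\|\eta v\|_\epsilon\le CN(v).\tag{3.3}$$

*Step 2: iteration.* Take $\zeta,\zeta_1\in C_c^\infty(\frac12Q)$ with $\zeta_1=1$ near $\operatorname{supp}\zeta$. Put $w=\zeta_1u$ and $S=\Lambda^\sigma\zeta$. Then $\hat PSw=[\hat P,S]w$.

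The second form of (3.2) and (3.1) give $E(Sw)\le C\|w\|_\sigma$. Hence
$$\|X(\zeta u)\|_\sigma\le C\|\zeta_1u\|_\sigma .$$
Also $Sw=\eta Sw+[\Lambda^\sigma,\eta]\zeta w$. So (3.3) and the first form of (3.2) give
$$\|\zeta u\|_{\sigma+\epsilon}\le C\big(\|\zeta_1u\|_\sigma+\|X(\zeta_1u)\|_\sigma\big).$$

Alternating these two inequalities with nested cutoffs bounds every $\partial_y^\beta u$ in $L^2(\frac14Q)$ by $C_\beta\|u\|_{L^2(Q)}$. The equation gives the same bound for $\partial_s\partial_y^\beta u$. Sobolev embedding then bounds $\partial_y^\beta u$ pointwise on $\frac18Q$, and the equation bounds $\partial_s\partial_y^\beta u$ there as well. Scaling back proves the lemma. ∎

## 4. Coefficients depending only on time

### The fundamental solution

Let $u$ be smooth on $M$ and vanish for $t\ll0$. Apply $(1-\Delta_x)^{m/2}$ to $Pu$, and take the spatial inner product with $(1-\Delta_x)^{m/2}u$. The second commutator formula in (3.2), ellipticity and Gronwall's inequality give
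$$\|u(t)\|_{H^m}\le\int_{-\infty}^te^{C_m(t-s)}\|Pu(s)\|_{H^m}\,ds.\tag{4.1}$$

The same estimate holds, uniformly in $\delta>0$, for the uniformly parabolic operator $P-\delta\Delta_x$. Letting $\delta\to0$, we obtain for each $g\in C_c^\infty(M)$ a unique smooth solution $Gg$ of $Pu=g$ that vanishes for $t\ll0$. Solving backwards for $P^*$ gives the adjoint $G^*$. Both operators are continuous from $C_c^\infty$ to $C^\infty$, and $PG=GP=I$ on $C_c^\infty$. By uniqueness,
$$Gc=\int_{-\infty}^tc(s)\,ds\qquad\text{if }c=c(t).\tag{4.2}$$

The kernel $\Gamma(z,w)$ of $G$ is smooth off the diagonal. To see this, extend $G$ to compactly supported distributions by duality. Taking the square root of $b(t)$ shows that $P$ is hypoelliptic by Hörmander's theorem [Hö]. By the closed graph theorem, $G$ maps the $H^{-m}$ distributions supported in a fixed compact set continuously to smooth functions off that set. Apply this to the Dirac masses $\delta_w$, with $m$ arbitrarily large.

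Off the diagonal we have $P_z\Gamma=P_w^*\Gamma=0$. There $\Gamma$ vanishes with all its derivatives when $t(z)\le t(w)$.

Write $d=d(z,w)$ and $V=|B(z,d)|\approx|B(w,d)|$. For any fixed $R_*$ we claim
$$|D_zD'_w\Gamma(z,w)|\le C\,\frac{d^{\,2-|D|-|D'|}}{V}\qquad(0<d\le R_*).\tag{4.3}$$
Let $g\in C_c^\infty(B(w,d/3))$. The balls $B(z,d/3)$ and $B(w,d/3)$ each have time extent at most $d^2$. So (4.1) gives
$$\|Gg\|_{L^2(B(z,d/3))}\le Cd^2\|g\|_2.$$
Lemma 5 and duality yield
$$\|D_z\Gamma(z,\cdot)\|_{L^2(B(w,d/3))}\le Cd^{\,2-|D|}V^{-1/2}.$$
Applying Lemma 5 for $P^*$ in the variable $w$ proves (4.3).

### Decomposition in time

Choose a smooth $\theta$ equal to $1$ on $(-\infty,\ell]$ and to $0$ on $[2\ell,\infty)$. Put $\tau=t(z)-t(w)$. For $k\ge0$, let $G_k$ be the operator with the smooth kernel
$$\Gamma_k=\big(\theta(4^k\tau)-\theta(4^{k+1}\tau)\big)\Gamma .$$
On its support, $\tau\approx4^{-k}$ and $c2^{-k}\le d\le C$. Fix $i,j$ and set
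$$T_k=X_iX_jG_k,\qquad G^J=\sum_{k<J}G_k,\qquad T^J=X_iX_jG^J.$$
By (4.2), $G_k$ maps functions of $t$ to functions of $t$. Therefore
$$T_kc=0\qquad\text{for every locally integrable }c=c(t).\tag{4.4}$$

**Lemma 6.** *Uniformly in $J$, the operators $T^J$ are bounded on $L^2$ and of weak type $(1,1)$, and their kernels satisfy*
$$|K^J(z,w)-K^J(z',w)|+|K^J(w,z)-K^J(w,z')|\le C\frac{d(z,z')}{d\,V}\quad\text{if }d\ge2d(z,z').\tag{4.5}$$

*Proof.* Fix one of $z,w$ and integrate in the other. By Lemma 4(iii), the set where $\tau\approx4^{-k}$ and $d\approx R$ has measure at most $C4^{-k}R^{-2}$ times that of the ball of radius $R$. Summing over dyadic $R\ge c2^{-k}$ gives
$$\int_{\tau\approx4^{-k}}\frac{d^\beta}{V}\le C_\beta2^{-k\beta}\qquad(\beta<2).\tag{4.6}$$
By (4.3) and Schur's test,
$$\|X^IG_k\|_{L^p\to L^p}\le C2^{k(|I|-2)}\qquad(|I|\ge1,\ 1\le p\le\infty).\tag{4.7}$$

*Almost orthogonality.* Let $k\ge l$. Since $T_k^*T_l=(X_jG_k)^*(X_i^*X_iX_jG_l)$, (4.7) gives
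$$\|T_k^*T_l\|_{2\to2}\le C2^{l-k}.$$

Next let $|h|\le1$ and $H=T_l^*h$. By (4.3) and (4.6),
$$|H|\le C,\qquad|XH|\le C2^l,\qquad|ZH|\le C4^l.$$
Integration along paths gives
$$|H(w)-H(z)|\le C\min(1,\,2^ld+4^ld^2)\le C2^ld.$$
Because $T_k1=0$, (4.6) with $\beta=1$ gives $|T_kH|\le C2^{l-k}$. Thus $T_kT_l^*$ has norm at most $C2^{l-k}$ on $L^\infty$. By (4.7) its norm on $L^1$ is at most $C$. Hence
$$\|T_kT_l^*\|_{2\to2}\le C2^{(l-k)/2}.$$
The case $k<l$ follows by taking adjoints. The Cotlar–Stein lemma gives the uniform $L^2$ bound.

*Kernel estimates.* We have $K^J=\Theta_J(\tau)X_iX_j\Gamma$, where $\Theta_J$ is supported in $(0,2\ell]$, $|\Theta_J|\le C$ and $|\Theta_J'|\le C/\tau$. For $0<\tau\le2\ell$,
$$|X_iX_j\Gamma|\le C\tau/(d^2V).$$
If $\tau\ge d^2/4$ this follows from (4.3). Otherwise, flow backwards from $z$ along $Z$ for time $\tau$. The path stays within distance $d/2$ of $z$ and ends where $X_iX_j\Gamma$ vanishes. So it suffices to integrate the bound (4.3) for $ZX_iX_j\Gamma$.

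Consequently, with derivatives taken in either variable,
$$|K^J|+d\,|XK^J|+d^2|ZK^J|\le C/V.$$
Integration along paths gives (4.5). On a doubling metric measure space, an $L^2$-bounded operator satisfying (4.5) is of weak type $(1,1)$ [CW]. ∎

Let $v\in C_c^\infty(\Omega)$, $g=Pv$ and $|t|<\ell/2$. Then
$$(v-G^Jg)(t,\cdot)=G\big[\theta(4^J(t-\cdot))g\big](t,\cdot).$$
By (4.1), this is $O(4^{-J})$ in every $H^m$. Hence
$$X^IG^JPv\to X^Iv\quad\text{uniformly on }\{|t|<\ell/2\}.\tag{4.8}$$
In particular, by (4.3),
$$|v(z)|+|Xv(z)|\le C\int_{d\le C}\frac dV\,|Pv(w)|\,dw\qquad(z\in\Omega).\tag{4.9}$$

Every $v\in W^{2,p}$ with compact support in $\Omega$ is the $W^{2,p}$ limit of its mollifications $J_\epsilon v$. This is Friedrichs' lemma. Indeed,
$$[X_iX_j,J_\epsilon]=[X_i,J_\epsilon]X_j+[X_j,J_\epsilon]X_i+[X_i,[X_j,J_\epsilon]],$$
and single and double commutators of $J_\epsilon$ with smooth fields tend strongly to zero in $L^p_{loc}$. So (4.9) holds almost everywhere for such $v$.

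Define
$$\operatorname{osc}_{1/2}(F;B)=\min_m\big(\operatorname{avg}_B|F-m|^{1/2}\big)^2,$$
and let $m_B$ be a minimizing constant.

**Proposition 7.** *Let $b(t)$ be measurable and elliptic, let $c(t)$ be locally integrable, and let $v\in W^{2,p}$ have compact support in $\Omega$. For every ball $B$ of radius at most $1$,*
$$\operatorname{osc}_{1/2}(X^2v;B)\le C\sum_{k\ge0}2^{-k}\operatorname{avg}_{2^kB}|P_bv-c(t)|.$$

*Proof.* Mollifying $v$ and $b$ changes $X^2v$ and $P_bv$ arbitrarily little in $L^1$. So we may assume both are smooth. We may also assume that $B$ meets $\Omega$, and then $B\subset\{|t|<\ell/2\}$.

Put $h=P_bv-c$. By (4.4),
$$T^JP_bv=T^J(h1_{2B})+T^J(h1_{M\setminus2B}).$$
The weak $(1,1)$ bound and Kolmogorov's inequality give
$$\big(\operatorname{avg}_B|T^J(h1_{2B})|^{1/2}\big)^2\le C\operatorname{avg}_{2B}|h|.$$
By (4.5), the second term differs on $B$ from its value at the centre by at most $C\sum_{k\ge2}2^{-k}\operatorname{avg}_{2^kB}|h|$. Let $J\to\infty$ and use (4.8). ∎

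## 5. Two real-variable lemmas

The first lemma produces one function of $t$ that approximates $h$ on a whole sequence of concentric balls.

**Lemma 8.** *Let $h\in L^1_{loc}(M)$, $r_k=2^kr$ and $B_k=B(z,r_k)$. There is a locally integrable $\bar h(t)$ with*
$$\operatorname{avg}_{B_k}|h-\bar h|\le C\sum_{j=0}^k4^{j-k}\operatorname{osc}'(h;KB_j)\qquad(k\ge0).$$
*If $h$ is an elliptic matrix, so is $\bar h$.*

*Proof.* Put $o_j=\operatorname{osc}'(h;KB_j)$, and let $h_j(t)$ be the mean of $h$ over the slice $(KB_j)_t$. Then $\operatorname{avg}_{KB_j}|h-h_j|\le2o_j$.

Let $I_j=\{|t-t(z)|<r_j^2\}$. The lower slice bound and doubling give
$$\int_{I_j}|h_j-h_{j+1}|\,dt\le Cr_j^2(o_j+o_{j+1}).$$
Define $\bar h=h_0$ on $I_0$ and $\bar h=h_j$ on $I_j\setminus I_{j-1}$. On $B_k$,
$$|h-\bar h|\le|h-h_k|+\sum_{j<k}1_{I_j}|h_j-h_{j+1}|.$$
Average this inequality using the upper slice bound. ∎

Now let $v\in W^{2,p}$ have compact support in $\Omega$, and put $F=X^2v$ and $g=Lv$. Apply Lemma 8 to $g$ and to $A$. Since $P_{\bar A}v=g+(A-\bar A):F$, Proposition 7 with $c=\bar g$ gives, for $r\le1$,
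$$\operatorname{osc}_{1/2}(F;B_0)\le C\sum_{k\ge0}2^{-k}\Big(\operatorname{osc}'(g;KB_k)+\operatorname{avg}_{B_k}|A-\bar A||F|\Big).\tag{5.1}$$
Moreover $|A-\bar A|\le C$. If $KB_k$ is a small ball contained in $\Omega$, then
$$\operatorname{avg}_{B_k}|A-\bar A|\le C\omega'(Kr_k).\tag{5.2}$$

The second lemma is a local Fefferman–Stein inequality. Put
$$F^\sharp_\rho(w)=\sup_{r\in2^{\mathbb Z},\,r\le\rho}\operatorname{osc}_{1/2}(F;B(w,r)),\qquad\mathcal M_sF(w)=\sup_{r>0}\big(\operatorname{avg}_{B(w,r)}|F|^s\big)^{1/s}.$$

**Lemma 9.** *There is $K_1\ge1$ such that, for $1<s<\infty$, $F\in L^1_{loc}$ and every ball $B$ of radius $r$,*
$$\operatorname{avg}_B|F-m_B|^s\le C_s\operatorname{avg}_{K_1B}(F^\sharp_{K_1r})^s.$$

*Proof.* By [HK], $M$ has finitely many dyadic systems such that every ball lies in a cube of comparable size. Each cube contains a ball, and is contained in a ball, of comparable radii. Take such a cube $Q\supset B$, and put $H=|F-m_Q|^{1/2}$.

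We have $\big||F-m_Q|^{1/2}-|m-m_Q|^{1/2}\big|\le|F-m|^{1/2}$ for every $m$. So, for every dyadic $Q'\subset Q$ and $w\in Q'$, doubling gives
$$\operatorname{avg}_{Q'}|H-\operatorname{avg}_{Q'}H|+\operatorname{avg}_QH\le CF^\sharp_{K_1r}(w)^{1/2}.$$
The dyadic Fefferman–Stein inequality [FS] bounds $H-\operatorname{avg}_QH$ in $L^{2s}(Q)$ by the dyadic sharp function of $H$ in $Q$. Hence
$$\operatorname{avg}_Q|F-m_Q|^s\le C\operatorname{avg}_Q(F^\sharp_{K_1r})^s.$$
Finally, $|m_Q-m_B|^{1/2}\le2\operatorname{avg}_BH\le C\operatorname{avg}_QH$. ∎

Suppose $F$ has compact support. Take $B\supset\operatorname{supp}F$ with $|B|\ge2|\operatorname{supp}F|$. Then $|m_B|^p|B|\le2\int_B|F-m_B|^p$, so Lemma 9 gives
$$\|F\|_p\le C\|F^\sharp_\infty\|_p.\tag{5.3}$$

## 6. Proof of Theorem 1

Fix $1<s<p$, and let $s'$ be the conjugate exponent.

### Part (a)

Take $\Omega'\Subset\Omega_1\Subset\Omega$. Let $v\in W^{2,p}$ have support in $\overline{\Omega_1}$, of measure at most $\mu$. Let $R$ be so small that balls of radius at most $KR$ meeting $\overline{\Omega_1}$ are small and lie in $\Omega$.

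By (5.2) and Hölder's inequality,
$$\operatorname{avg}_{B_k}|A-\bar A||F|\le C\omega'(KR)^{1/s'}\mathcal M_sF(z)\qquad(r_k\le R).$$
On any ball of radius greater than $R$ centred at $z$, the mean of $|F|$ is at most $C_R\mu^{1/s'}\mathcal M_sF(z)$. Therefore (5.1) gives
$$F^\sharp_\infty\le C\mathcal M_1g+\big(C\omega'(KR)^{1/s'}+C_R\mu^{1/s'}\big)\mathcal M_sF.$$
Choose first $R$ and then $\mu$ small. By (5.3) and the maximal theorem, $\|X^2v\|_p\le C\|Lv\|_p$. The equation then bounds $\|Zv\|_p$.

Taylor's formula along the flow of each $X_i$ gives
$$\|Xv\|_p\le C\delta\|X^2v\|_p+C\delta^{-1}\|v\|_p\qquad(0<\delta\le1).\tag{6.1}$$
A partition of unity and (6.1) now yield
$$\|v\|_{W^{2,p}}\le C(\|Lv\|_p+\|v\|_p)$$
for all $v$ supported in $\overline{\Omega_1}$.

Choose $\zeta_m\in C_c^\infty(\Omega_1)$ with $\zeta_0=1$ on $\Omega'$, $\zeta_{m+1}=1$ near $\operatorname{supp}\zeta_m$, and $|\partial^\beta\zeta_m|\le C2^{m|\beta|}$ for $|\beta|\le2$. Put $N_m=\|\zeta_mu\|_{W^{2,p}}$. Using (6.1) with $\delta=c2^{-m}$,
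$$N_m\le C\big(\|f\|_p+4^m\|u\|_p+2^m\|X(\zeta_{m+1}u)\|_p\big)\le\tfrac18N_{m+1}+C4^m(\|f\|_p+\|u\|_p).$$
Since $N_m=O(4^m)$, iteration proves (a). ∎

### Part (b)

Let $\mathcal N=[f]'_{\varphi,\Omega}+\|f\|_p+\|u\|_p$, which we may assume finite. Condition (H) implies
$$\omega'(r)\log(R_0/r)\le\varepsilon_0\quad(r<R_0),\qquad\omega'(r)\le(2/R_0)\varphi(r)\quad(r\le R_0/2).\tag{6.2}$$
In particular, (a) applies.

Take $\Omega'\Subset U\Subset\Omega$ and $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $U$. Put $v=\zeta u$, $F=X^2v$ and $g=Lv$. By (a), $\|F\|_p+\|g\|_p\le C\mathcal N$.

*Step 1: a weighted sharp function.* For $\delta>0$ put $\psi=\varphi+\delta$. It has the same monotonicity properties as $\varphi$. By (6.2), condition (H) holds with $\psi$ in place of $\varphi$.

Let $K_2=2\max(K,K_1)$, and let $R\le R_0/K_2$ be small, to be fixed below. Define
$$\sigma(z)=\min\Big(R,\frac{d(z,M\setminus U)}{K_2}\Big),\qquad h(z)=\sigma(z)^\nu\sup_{r\in2^{\mathbb Z},\,r\le1}\frac{\operatorname{osc}_{1/2}(F;B(z,r))}{\psi(r)}.$$
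Since $h\le\delta^{-1}\mathcal M_1F$, we have $h\in L^p(M)$. We claim that
$$h\le C\mathcal N+C_1\varepsilon_0h+C_2\,\omega'(KR)^{1/s'}\mathcal M_sh.\tag{6.3}$$
Here $C_1$ depends only on the fields on $M$, $\lambda$ and $\alpha$. The constant $C_2$ depends also on $s$. No constant depends on $\delta$.

*Step 2: proof of (6.3).* Outside $U$ we have $h=0$. Fix $z\in U$ and a dyadic $r\le1$, and write $\sigma=\sigma(z)$.

By Lemma 4(ii), the means of $|F|$ and $|g|$ over balls centred at $z$ of radius at least $\sigma/2$ are at most $C\mathcal N\sigma^{1-\nu}$. Since $\psi(r)\ge r$, radii $r>\sigma$ contribute at most $C\mathcal N$ to $h(z)$.

Let $r\le\sigma$ and use (5.1). The terms with $r_k>\sigma$ sum to at most
$$C(r/\sigma)\mathcal N\sigma^{1-\nu}\le C\mathcal N\sigma^{-\nu}\psi(r).$$

Suppose now that $r_k\le\sigma$. Then $KB_k\subset U$, so
$$\operatorname{osc}'(g;KB_k)\le C\mathcal N\psi(r_k).$$
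On $K_1B_k$ we have $\sigma(\cdot)\ge\sigma/2$. Write $m_k=m_{B_k}$. Hölder's inequality, (5.2) and Lemma 9 give
$$\operatorname{avg}_{B_k}|A-\bar A||F-m_k|\le C\omega'(KR)^{1/s'}\sigma^{-\nu}\psi(r_k)\,\mathcal M_sh(z).$$

It remains to estimate $m_k$. The triangle inequality for $|\cdot|^{1/2}$ gives
$$|m_j-m_{j-1}|\le C\operatorname{osc}_{1/2}(F;B_j),\qquad|m_j|\le4\operatorname{avg}_{B_j}|F|.$$
Telescope from $k$ up to the last $j$ with $r_j\le\sigma$. Since $\psi(r_j)\log2\le\int_{Kr_j}^{2Kr_j}\psi\,d\rho/\rho$ and $2K\sigma\le R_0$,
$$\sigma^\nu|m_k|\le C\mathcal N+C'h(z)\int_{Kr_k}^{R_0}\psi(\rho)\frac{d\rho}\rho.$$
By (5.2), (6.2) and (H),
$$|m_k|\operatorname{avg}_{B_k}|A-\bar A|\le\sigma^{-\nu}\psi(r_k)\big(C\mathcal N+C''\varepsilon_0h(z)\big).$$
The constants $C'$ and $C''$ depend only on the geometry of $M$.

Finally, $\psi(r_k)\le2^{k\alpha}\psi(r)$ and $\alpha<1$. Summing in (5.1) proves (6.3).

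*Step 3: absorption.* Choose $\varepsilon_0\le1/(2C_1)$. Since $h$ is finite almost everywhere, (6.3) becomes
$$h\le C_3\mathcal N+\eta\,\mathcal M_sh,\qquad\eta=2C_2\,\omega'(KR)^{1/s'}.$$
By (6.2), we can fix $R$ so that $\eta\le\frac12$ and $\eta\|\mathcal M_s\|_{L^p\to L^p}\le\frac12$.

Let $h_1=(h-2C_3\mathcal N)_+\in L^p$. Since $\mathcal M_sh\le2C_3\mathcal N+\mathcal M_sh_1$, we obtain $h_1\le\eta\mathcal M_sh_1$. Thus $\|h_1\|_p\le\frac12\|h_1\|_p$, and so $h\le2C_3\mathcal N$ almost everywhere.

Apply Lemma 9 once more and let $\delta\to0$. With $\rho_0=\inf_{\Omega'}\sigma>0$, we get
$$\operatorname{osc}(X^2u;B(z,r))\le C\mathcal N\varphi(r)\qquad(z\in\Omega',\ r\le\rho_0).$$

*Step 4: the drift.* For the same balls $B$, telescoping gives
$$|\operatorname{avg}_BF|\le C\mathcal N\Big(1+\int_r^{R_0}\varphi\,\frac{d\rho}\rho\Big).$$
Since $Zu=f+A:F$ on $U$, (H) and (6.2) imply
$$\operatorname{osc}'(Zu;B)\le\operatorname{osc}'(f;B)+C\operatorname{osc}(F;B)+C\omega'(r)|\operatorname{avg}_BF|\le C\mathcal N\varphi(r).\tag{6.4}$$
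Balls in $\Omega'$ with radius greater than $\rho_0$ have measure bounded below, so they are controlled by (a). ∎

## 7. Proof of Theorem 2

Let $\mathcal N=[f]_{\varphi,\Omega}+\|f\|_p+\|u\|_p$. On $\tilde O=\mathbb R\times O\times(\frac12,2)$, with coordinates $(t,x,y)$, consider the drift, fields and matrix
$$\tilde Z=\partial_t+yZ,\qquad X_1,\dots,X_q,\ \partial_y,\qquad\tilde A=yA\oplus1.$$
Since $[\partial_y,\tilde Z]=Z$, this is a parabolic Hörmander system. Regarding $u$ as independent of $t$ and $y$, we have $\tilde Lu=yf$.

Choose $\Omega'\Subset\Omega_1\Subset\Omega_2\Subset\Omega$, and put
$$\tilde\Omega'=(-1,1)\times\Omega_1\times(\tfrac45,\tfrac54),\qquad\tilde\Omega=(-2,2)\times\Omega_2\times(\tfrac23,\tfrac32).$$

*Comparison of means.* For $\tilde z=(t,x,y)\in\tilde\Omega$, small $r$, and $H\ge0$ on $O$, we claim
$$\operatorname{avg}_{\tilde B(\tilde z,r)}H\le C\operatorname{avg}_{B(x,2r)}H\le C^2\operatorname{avg}_{\tilde B(\tilde z,9r)}H.\tag{7.1}$$

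The ball $\tilde B(\tilde z,r)$ projects into $B(x,2r)$. Let $\mu_r(x')$ be the area of its fibre over $x'$. Any two points $x',x''\in B(x,2r)$ are joined by a path of size less than $4r$. Lift this path keeping the last coordinate constant. The lift has size less than $8r$ and sends
$$(t',x',y')\mapsto\Big(t'+\frac1{y'}\int_0^1c_0,\ x'',\ y'\Big).$$
This map preserves area in the fibres, so $\mu_r(x')\le\mu_{9r}(x'')$. With $\mu=\inf_{B(x,2r)}\mu_{9r}$, it follows that
$$\int_{\tilde B(\tilde z,r)}H\le\mu\int_{B(x,2r)}H\le\int_{\tilde B(\tilde z,9r)}H.$$
Taking also $H=1$ and using doubling proves (7.1).

*The hypotheses lift.* The coordinate $y$ varies by at most $2r$ on $\tilde B(\tilde z,r)$. So (7.1) gives $\tilde\omega'(r)\le C\omega(2r)+Cr$ for small $r$. For small $R\le R_0/2$ and $r<R$, condition (H) and the inequality $\varphi(\rho)/\rho\le\varphi(r)/r$ for $\rho\ge r$ give
$$\tilde\omega'(r)\int_r^R\varphi\,\frac{d\rho}\rho\le C(\varepsilon_0+R)\varphi(r).$$
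Thus the hypothesis of Theorem 1(b) holds if $\varepsilon_0$ and $R$ are small enough.

By telescoping, $\operatorname{avg}_{B(x,2r)}|f|\le C\mathcal N\log(2/r)$. Hence, for small $r$,
$$\operatorname{osc}(yf;\tilde B(\tilde z,r))\le C\mathcal N\big(\varphi(r)+r\log(2/r)\big)\le C\mathcal N\varphi(r).$$
Larger radii are controlled by $\|f\|_p$.

*Conclusion.* Apply Theorem 1 on $\tilde\Omega'\Subset\tilde\Omega$. It gives $\|u\|_{W^{2,p}(\Omega_1)}\le C\mathcal N$. Together with the second inequality of (7.1) at $\tilde z=(0,x,1)$, it also gives
$$\operatorname{osc}(X^2u;B(x,r))\le C\mathcal N\varphi(r)$$
for $x\in\Omega'$ and small $r$. The argument for (6.4), without primes, gives the same bound for $Zu$. Larger balls are again controlled by the $L^p$ estimate.

To bound $u$ and $Xu$, put $\Sigma=(-\frac12,\frac12)\times\Omega'\times(\frac9{10},\frac{11}{10})$. Take $\zeta\in C_c^\infty(\tilde\Omega')$ equal to $1$ near $\overline\Sigma$, and apply (4.9) to $v=\zeta u$ with $b=I$.

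We have $\|Pv\|_1\le C\mathcal N$, and $Pv=yZu-\sum X_i^2u$ near $\overline\Sigma$. The oscillation bounds just proved, telescoping and (7.1) give
$$\operatorname{avg}_{\tilde B(\tilde z,r)}|Pv|\le C\mathcal N\log(2/r)$$
for $\tilde z\in\Sigma$ and small $r$. Splitting (4.9) into dyadic shells yields
$$|u|+|Xu|\le C\mathcal N\sum_{k\ge0}(k+1)2^{-k}\le C\mathcal N$$
almost everywhere in $\Omega'$. ∎

## 8. Proof of Proposition 3

We adapt the Euclidean example of [EM]. Use exponential coordinates, so that $X_ix_j=\delta_{ij}$ for $i,j\le q$. Let $\|x\|$ be a homogeneous norm that is smooth away from $0$. Put
$$l(x)=\log(1/\|x\|),\qquad u=x_1x_2\,l^2,\qquad E=e_1\otimes e_2+e_2\otimes e_1.$$
Then
$$X^2u=l^2E+lH_1+H_0,$$
where $H_0,H_1$ are smooth away from $0$ and homogeneous of degree zero. Cutting off at $\|x\|\approx\epsilon$ and letting $\epsilon\to0$ shows that $u\in W^{2,p}$ near $0$ for every finite $p$.

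Near the origin define
$$\beta=-\frac{\operatorname{tr}X^2u}{E:X^2u},\qquad\beta(0)=0,\qquad A=I+\beta E.$$
Then $Lu=0$. Since $\operatorname{tr}E=0$ and $E:E=2$, we have $|\beta|\le C/l$ and $|X\beta|\le C/\|x\|$. So $A$ is continuous and elliptic near $0$.

Let $r$ be small. If $d(x,0)\le2\sqrt r$, the first bound shows that the oscillation of $\beta$ on $B(x,r)$ is $O(1/\log(1/r))$. Otherwise the second bound shows that it is $O(\sqrt r)$. Hence $\omega(r)=O(1/\log(1/r))$.

Finally, the mean of $X_1X_2u$ over $B(0,r)$ is at least $c\log^2(1/r)$. The means of a BMO function over these balls are $O(\log(1/r))$. So $X_1X_2u$ is not in BMO near the origin. ∎

## References

- [BB] M. Bramanti, L. Brandolini, *Estimates of BMO type for singular integrals on spaces of homogeneous type and applications to hypoelliptic PDEs*, Rev. Mat. Iberoam. 21 (2005).
- [BBS] S. Biagi, M. Bramanti, B. Stroffolini, *KFP operators with coefficients measurable in time and Dini continuous in space*, arXiv:2305.11641.
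- [BF] M. Bramanti, M. S. Fanciullo, *BMO estimates for nonvariational operators with discontinuous coefficients structured on Hörmander's vector fields on Carnot groups*, arXiv:1209.3601.
- [BiB1] S. Biagi, M. Bramanti, *Global Sobolev regularity for nonvariational operators built with homogeneous Hörmander vector fields*, arXiv:2312.15367.
- [BiB2] S. Biagi, M. Bramanti, *Schauder estimates for Kolmogorov–Fokker–Planck operators with coefficients measurable in time and Hölder continuous in space*, arXiv:2205.10270.
- [BiB3] S. Biagi, M. Bramanti, *Global Sobolev theory for Kolmogorov–Fokker–Planck operators with coefficients measurable in time and VMO in space*, arXiv:2405.09358.
- [Br] M. Bramanti, *Space regularity for evolution operators modeled on Hörmander vector fields with time dependent measurable coefficients*, arXiv:1903.07327.
- [BZ] M. Bramanti, M. Zhu, *$L^p$ and Schauder estimates for nonvariational operators structured on Hörmander vector fields with drift*, Anal. PDE 6 (2013).
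- [CH] L. Caffarelli, Q. Huang, *Estimates in the generalized Campanato–John–Nirenberg spaces for fully nonlinear elliptic equations*, Duke Math. J. 118 (2003).
- [CW] R. Coifman, G. Weiss, *Analyse harmonique non-commutative sur certains espaces homogènes*, Lecture Notes in Math. 242, 1971.
- [DK] H. Dong, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators*, Comm. PDE 42 (2017).
- [DY] H. Dong, T. Yastrzhembskiy, *Global $L_p$ estimates for kinetic Kolmogorov–Fokker–Planck equations in nondivergence form*, Arch. Ration. Mech. Anal. 245 (2022).
- [EM] L. Escauriaza, S. Montaner, *Some remarks on the $L^p$ regularity of second derivatives of solutions to non-divergence elliptic equations and the Dini condition*, arXiv:1606.05577.
- [Fa] M. Faini, *Global Schauder estimates for nondivergence stationary operators modeled on homogeneous Hörmander vector fields*, arXiv:2602.23919.
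- [FS] C. Fefferman, E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972).
- [HK] T. Hytönen, A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).
- [Hö] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).
- [JWY] Y. Jiang, Y. Wei, Y. Yang, *Regularity results for linear parabolic equations on Carnot tori via mollifier kernel construction*, arXiv:2602.05498.
- [K1] N. V. Krylov, *Hörmander's theorem for parabolic equations with coefficients measurable in the time variable*, SIAM J. Math. Anal. 46 (2014).
- [K2] N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. PDE 32 (2007).
- [Ko] J. J. Kohn, *Pseudo-differential operators and hypoellipticity*, Proc. Sympos. Pure Math. 23 (1973).
- [Ng] L. Nguyen, *Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients*, arXiv:2204.12958.
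- [NSW] A. Nagel, E. M. Stein, S. Wainger, *Balls and metrics defined by vector fields I*, Acta Math. 155 (1985).
- [St] B. Street, *Maximal Subellipticity*, De Gruyter, 2023.
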